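\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{teorema}{Theorem}
\renewcommand{\theteorema}{\Alph{teorema}}
\newtheorem{corolario}[teorema]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hhs}{h_{\mathrm{hs}}}

\begin{document}

\title[Horseshoes for continuum-wise expansive homeomorphisms]{Katok's horseshoe theorem for continuum-wise expansive surface homeomorphisms}
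\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the entropy of a continuum-wise expansive homeomorphism of a closed surface is approximated by topological horseshoes, and that the same holds for each of its ergodic measures of positive entropy. This is Katok's horseshoe theorem with no differentiability assumption. We also prove a converse: for an arbitrary surface homeomorphism, the entropy carried by horseshoes is the supremum of the normalized entropies of the continuum-wise expansive monotone factors of its iterates. In particular, the essential factors of Garc\'ia-Sassi and Tal owe all their entropy to horseshoes, which lift to the original map. The method also shows that transitive continuum-wise expansive surface homeomorphisms have dense periodic points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

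\subsection{Motivation}
Horseshoes are the standard explanation for positive topological entropy. In dimension one the explanation is complete: Misiurewicz \cite{Mi} showed that the entropy of a continuous interval map is approximated by that of its horseshoes. Katok \cite{Ka, KM} proved the same for $\mathcal C^{1+\alpha}$ diffeomorphisms of surfaces, using Pesin Theory. The exponential growth of periodic orbits and the lower semicontinuity of entropy both follow from his theorem.

For surface homeomorphisms the statement is false. Rees \cite{Re} built a minimal homeomorphism of the torus with positive entropy, and her technique was developed in \cite{BCL}. In these examples the entropy is stored in the fibres of a semiconjugacy to a rotation. Horseshoes for homeomorphisms have been obtained from homotopical or rotational hypotheses, through Nielsen--Thurston Theory (see for instance \cite{LM}) or Forcing Theory \cite{LCT}. These methods bound the entropy from below, but they do not recover its value.

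Garc\'ia-Sassi and Tal \cite{GT24} associated a model to every homeomorphism of $\T^2$ which is isotopic to the identity and has a rotation set with nonempty interior. This \emph{essential factor} is obtained by collapsing the continua whose iterates have bounded diameter in the universal covering. In \cite{GT26} they extended the construction to homeomorphisms of surfaces of positive genus which are pseudo-Anosov relative to a finite set. The factor has horseshoes in every open set. When the original map is $\mathcal C^\infty$, the entropy of the factor is that of a homoclinic class \cite{CGLT}. For a homeomorphism, it was not clear how much of the entropy of the model is due to its horseshoes, or whether entropy of Rees type could survive in it.

We show that none survives. The only property of the model needed for this is continuum-wise expansiveness, so the result holds on every closed surface and in every isotopy class.

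\subsection{Continuum-wise expansive dynamics}
The following notion is due to Kato \cite{Kato1}.

\begin{definition}
A homeomorphism $f$ of a compact metric space is \emph{continuum-wise expansive}, or \emph{cw-expansive}, if there exists $c>0$ such that $\sup_{n\in\Z}\diam f^n(K)>c$ for every nontrivial continuum $K$.
\end{definition}

Expansive homeomorphisms of surfaces are conjugate to Anosov or pseudo-Anosov maps, by the theorem of Hiraide \cite{Hi} and Lewowicz \cite{Le}. A similar classification holds for cw-expansive ones under a hypothesis of local product structure \cite{ACOS}. The general class is much larger: it contains all essential factors, as well as the anomalous examples of \cite{AAV}. Kato proved that such maps have positive entropy \cite{Kato1}, and that each point lies in nontrivial stable and unstable continua \cite{Kato2} (see also \cite{RH}). These continua are not known to be arcs, nor to cross one another. We know of no earlier proof that a general cw-expansive surface homeomorphism has a horseshoe, or even infinitely many periodic points.

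\subsection{Statement of results}
Throughout the article, $S$ is a closed connected surface.

\medskip
\paragraph{\textbf{Horseshoes.}}
A \emph{horseshoe} of period $n$ in $k\ge2$ symbols consists of $k$ disjoint continua in a rectangle, each of which is stretched across the rectangle by $f^n$ with nonzero degree (Definition \ref{def:horseshoe}). It yields a compact set on which $f^n$ is an extension of the full shift in $k$ symbols, with a periodic point over every periodic sequence. It also persists under $\mathcal C^0$ perturbations. Its \emph{rate} is $\frac1n\log k$. The \emph{horseshoe entropy} $\hhs(f)$ is the supremum of the rates of the horseshoes of $f$, or $0$ if there are none. One always has $\hhs(f)\le\htop(f)$. Entropies are allowed to be infinite.

\begin{teorema}\label{thmA}
Let $f$ be a cw-expansive homeomorphism of $S$, let $\mu$ be an ergodic invariant probability measure, and let $0<h<h_\mu(f)$. Then, for every weak$^*$ neighbourhood $\mathcal V$ of $\mu$, there is a horseshoe of rate greater than $h$ such that every invariant probability measure carried by its orbit belongs to $\mathcal V$. In particular,
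\[\hhs(f)=\htop(f).\]
\end{teorema}

The usual consequences of Katok's theorem follow.

\begin{corolario}\label{corB}
Let $f$ be a cw-expansive homeomorphism of $S$. Then:
\begin{itemize}
\item $\limsup_{n}\frac1n\log\#\mathrm{Fix}(f^n)\ge\htop(f)>0$;
\item every ergodic measure of positive entropy is a limit of periodic measures;
\item topological entropy is lower semicontinuous at $f$ for the $\mathcal C^0$ topology.
\end{itemize}
\end{corolario}

\paragraph{\textbf{Monotone factors.}}
A \emph{monotone factor} is a factor by a semiconjugacy with connected fibres. A \emph{pinched surface} is a closed connected surface in which finitely many points have been identified. The next result shows that, up to passing to factors, cw-expansiveness accounts for all the horseshoes of all surface homeomorphisms.

\begin{teorema}\label{thmC}
For every homeomorphism $f$ of $S$,
\[\hhs(f)=\sup\tfrac1n\,\htop(g),\]
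where the supremum is over all $n\ge1$ and all cw-expansive homeomorphisms $g$ of pinched surfaces which are monotone factors of $f^n$. In particular, $f$ has a horseshoe if and only if some iterate of $f$ has such a factor.
\end{teorema}

The factors are built by collapsing the continua which never cross a given horseshoe. This idea comes from the zero-entropy quotient of $\mathcal C^{1+\alpha}$ diffeomorphisms, due to de Carvalho and Paternain \cite{dCP}. For essential factors we obtain the following.

\begin{corolario}\label{corD}
Let $g$ be the essential factor of a homeomorphism $f$, as in \cite{GT24} or \cite{GT26}. Then $\htop(g)=\hhs(g)\le\hhs(f)$, and
\[\htop(f)\le\hhs(f)+\sup_K h(f,K),\]
where $K$ ranges over the dynamically bounded continua and $h(f,K)$ is Bowen's entropy of $K$. If these continua carry no entropy, then $\htop(f)=\hhs(f)$.
\end{corolario}

It is asked in \cite{GT24} whether a transitive torus homeomorphism whose rotation set has nonempty interior has dense periodic points. We do not settle that question. For cw-expansive maps, however, the answer is positive without any hypothesis on rotation.

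\begin{teorema}\label{thmE}
Every transitive cw-expansive homeomorphism of $S$ has a dense set of periodic points.
\end{teorema}

\subsection{Organization of the article}
The difficulty in Theorem \ref{thmA} is to make stable and unstable continua cross. In the smooth case this comes from the local product structure on Pesin blocks. We replace it with a planarity obstruction.

Section \ref{sec:prelim} contains the preliminaries. In Section \ref{sec:walls} we select a family of typical stable continua, called \emph{walls}. Section \ref{sec:enclosed} is the core of the article. There we show that some typical points are \emph{enclosed}, in the sense that finitely many walls block every unstable path leaving them. If this failed, positive entropy would allow us to draw the complete bipartite graph $K_{3,m}$ on $S$ for arbitrarily large $m$.

In Section \ref{sec:gates} we turn the enclosure into finitely many rectangles that are stretched across one another. In Section \ref{sec:proofs} we count the resulting branches, in the spirit of \cite{Mi}, and prove Theorems \ref{thmA} and \ref{thmE}. Section \ref{sec:factors} is devoted to Theorem \ref{thmC}. The results of \cite{GT24, GT26} are only used in Corollary \ref{corD}.

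\subsection{Some open questions}
\begin{enumerate}
\item Is $\hhs(f)=\liminf_{f'\to f}\htop(f')$ for every surface homeomorphism?
\item Is $\hhs(f)$ the supremum of the entropies of the Nielsen--Thurston representatives of $f$ relative to finite invariant sets?
\item Can a transitive cw-expansive surface homeomorphism with finite entropy have two ergodic measures of maximal entropy?
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We fix a Riemannian metric on $S$, scaled so that the injectivity radius exceeds $10$ and balls of radius at most $1$ are convex disks. We also fix a triangulation. A set is \emph{polygonal} if it is a subcomplex of an iterated barycentric subdivision. We often identify a path with its image.

A \emph{rectangle} is a set $R$ together with a homeomorphism $(\mathrm x,\mathrm y):R\to[-1,1]^2$. A continuum or path in $R$ is \emph{horizontal} if it joins the two vertical sides, and \emph{vertical} if it joins the two horizontal sides. We use the following classical facts (see \cite{Na, Wh}).

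\begin{itemize}
\item[(T1)] A horizontal and a vertical continuum intersect. A compact subset of $R$ which meets every horizontal path contains a vertical continuum. Disjoint vertical continua are ordered from left to right, and any continuum in $R$ going from the left of one of them to its right must meet it.
\item[(T2)] If $K$ is a continuum in a closed disk $G$, every component of $G\setminus K$ has connected frontier in $G$.
\item[(T3)] A point of a continuum $K$ can be joined to $K$ by a continuous increasing family of subcontinua.
\end{itemize}

\begin{lemma}[\textbf{Planarity}]\label{lem:planar}
There is $m_0=m_0(S)$ with the following property. Let $C_1,\dots,C_m$ be pairwise disjoint continua, and let $H_1,H_2,H_3$ be pairwise disjoint connected open sets which miss them. Suppose that for all $i$ and $l$ there is a path which ends on $C_i$ and otherwise lies in $H_l$. Then $m\le m_0$.
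\end{lemma}

\begin{proof}
For each $l$, join the starting points of the $m$ paths by a continuum in $H_l$. Take pairwise disjoint connected polygonal neighbourhoods of the $C_i$. Choose them so small that the $i$-th one misses these three continua and the paths which do not end on $C_i$. Stop each path when it first reaches its neighbourhood. After a polygonal approximation we get a graph in $S$ having $K_{3,m}$ as a minor. Euler's formula gives $3m\le2(m+3-\chi(S))$.
\end{proof}

\subsection{Topological horseshoes}
We use the horseshoes of Kennedy and Yorke \cite{KY}, with a degree condition as in \cite{ZG}.

Let $F$ be a continuous map and let $R,R'$ be rectangles. A compact set $K\subset R\cap F^{-1}(R')$ is \emph{admissible} if
\begin{itemize}
\item $K$ misses the vertical sides of $R$, and $F(K)$ misses the horizontal sides of $R'$;
\item the frontier of $K$ in $R$ is mapped into the vertical sides of $R'$.
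\end{itemize}
Define $\psi_K:R\to\R/2\Z$ to be $\mathrm x\circ F$ on $K$ and $1$ elsewhere. It is continuous, and equal to $1$ on the vertical sides. Its winding number along a path from the left side to the right side does not depend on the path. We call it the \emph{degree} of $K$.

\begin{definition}[\textbf{Horseshoe}]\label{def:horseshoe}
A \emph{branch} of $F$ from $R$ to $R'$ is a connected admissible set of nonzero degree. A \emph{horseshoe} of $f$, of period $n$ in $k\ge2$ symbols, is a family $K_1,\dots,K_k$ of pairwise disjoint branches of $f^n$ from a rectangle $R$ to itself. Its \emph{orbit} is the $f$-orbit of $\Lambda=\bigcap_{j\in\Z}f^{-nj}(K_1\cup\dots\cup K_k)$.
\end{definition}

\begin{lemma}\label{lem:branches}
Let $K$ be admissible for $F$ from $R$ to $R'$, with nonzero degree.
\begin{enumerate}
\item Every horizontal path of $R$ has a subpath in $K$ whose image is a horizontal path of $R'$. Some component of $K$ is a branch.
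\item If $K'$ is admissible for $F'$ from $R'$ to $R''$, then $K\cap F^{-1}(K')$ is admissible for $F'F$, and its degree is the product of the degrees.
\item If $R'=R$, then $K$ contains a fixed point of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a horizontal path, consider the maximal intervals on which $\psi_K\ne1$. Each gives a subpath in $K$ whose image has its ends on vertical sides of $R'$. Finitely many of these images join opposite sides, and the degree is their signed count. The components of $K$ are admissible, so this proves (1).

For (2), suppose that $z\in K\cap F^{-1}(K')$ is not mapped by $F'F$ to a vertical side. Then $F(z)$ is interior to $K'$ in $R'$, and $z$ is interior to $K$ in $R$. This gives admissibility. The degree is found by following $\psi_{K'}$ along the images above.

For (3) we argue as in \cite{PZ}. By (1), the set $\{z\in K:\mathrm x(F(z))=\mathrm x(z)\}$ meets every horizontal path, so it contains a vertical continuum. The function $\mathrm y\circ F-\mathrm y$ changes sign on this continuum.
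\end{proof}

Thus a branch is a vertical continuum, and its image is a horizontal one. A horseshoe of period $n$ in $k$ symbols gives one of period $nm$ in $k^m$ symbols, and every periodic itinerary is realized by a periodic point. Hence $f^n|_\Lambda$ is an extension of the full shift, and $\hhs(f)\le\htop(f)$.

\begin{lemma}\label{lem:persist}
Let $K_1,\dots,K_k\subset R$ be a horseshoe of period $n$, and let $F=f^n$.
\begin{enumerate}
\item Every continuous map $F'$ which is uniformly close enough to $F$ on $R$ has $k$ disjoint branches from a subrectangle of $R$ to itself.
\item For every finite set $P$, there are horseshoes in rectangles which miss $P$, with rates arbitrarily close to $\frac1n\log k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $R_\eps=\{|\mathrm x|\le1-\eps\}$, with $\eps$ small. For $F'$ close to $F$, the set $K_i'=K_i\cap F'^{-1}(R_\eps)$ is admissible from $R_\eps$ to itself. The function $\psi_{K_i'}$ is uniformly close to $\psi_{K_i}$, so the degrees agree.

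(2) Take $k^m$ disjoint branches of $F^m$, and let $p=\#P$. Cutting along vertical arcs between them, we get $p+1$ disjoint subrectangles, each containing $\lfloor k^m/(p+1)\rfloor$ branches. One of these, $R_1$, misses $P$. The intersection of each of its branches with $F^{-m}(R_1)$ is admissible from $R_1$ to itself, with nonzero degree. Let $m\to\infty$.
\end{proof}

\subsection{Stable and unstable continua}
From here to the end of Section \ref{sec:proofs}, $f$ is a cw-expansive homeomorphism of $S$. We take its constant $c\le\frac1{10}$ so small that sets of diameter at most $c$ have images and preimages of diameter at most $\frac1{10}$.

For $N\le\infty$, a set $K$ is \emph{$(\eps,N)$-stable} if $\diam f^j(K)\le\eps$ for all integers $0\le j\le N$. A continuum is \emph{stable} if $\diam f^j(K)\to0$ as $j\to+\infty$. The \emph{unstable} notions are defined with $f^{-1}$. The next lemma is essentially in \cite{Kato1}. Its second part is a local counterpart of the anchoring of \cite{GT24}: a continuum which has grown cannot become small again.

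\begin{lemma}\label{lem:cw}
For every $0<\eps\le c$ there exist $N(\eps)$ and $0<\delta(\eps)\le\eps$ such that, for every continuum $K$:
\begin{enumerate}
\item if $K$ is $(c,N(\eps))$-stable and $(c,N(\eps))$-unstable, then $\diam K<\eps$;
\item if $K$ and $f^n(K)$ have diameter at most $\delta(\eps)$, with $n\ge0$, then $K$ is $(\eps,n)$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) failed, a Hausdorff limit would contradict cw-expansiveness. Choose $\delta(\eps)$ so that, for $|j|\le N(\eps)$, the $j$-th iterate of a set of diameter at most $\delta(\eps)$ has diameter less than $\eps$. If (2) failed, (T3) would give a subcontinuum $K'$ with $\max_{0\le j\le n}\diam f^j(K')=\eps$. The maximum is attained at some $j$ with $N(\eps)<j<n-N(\eps)$, which contradicts (1).
\end{proof}

In particular, a $(c,\infty)$-stable continuum is stable, and its $j$-th iterate has diameter less than $\eps$ for $j\ge N(\eps)$. We set $\delta_0=\delta(c/10)$.

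\begin{theorem}[{\cite[Theorem 1.6]{Kato2}, \cite{RH}}]\label{thm:kato}
There is $0<\delta_1\le\delta_0/10$ such that every point of $S$ belongs to a $(\delta_0/10,\infty)$-stable continuum and to a $(\delta_0/10,\infty)$-unstable continuum, both of diameter at least $\delta_1$.
\end{theorem}

For a continuum $K$ of diameter at most $\frac1{10}$, let $\Fill(K)$ be the union of $K$ with all its complementary components except the large one. It is contained in every closed ball of radius at most $1$ which contains $K$.

\begin{lemma}\label{lem:fill}
\begin{enumerate}
\item If a continuum $K$ is $(c/2,N)$-stable, then $f^j(\Fill(K))=\Fill(f^j(K))$ for $0\le j\le N$, and $\Fill(K)$ is $(c,N)$-stable. The same holds for $f^{-1}$.
\item Stable continua have empty interior. Those of diameter at most $\delta_0$ do not separate $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j<N$, the set $\Fill(f^j(K))$ has diameter at most $c$, so its image has diameter at most $\frac1{10}$. The complement of this image is a component of $S\setminus f^{j+1}(K)$, and it must be the large one.

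(2) A stable continuum with interior would contain a nontrivial unstable continuum, by Theorem \ref{thm:kato}. This contradicts Lemma \ref{lem:cw}(2). A stable continuum of diameter at most $\delta_0$ is $(c/10,\infty)$-stable, again by Lemma \ref{lem:cw}(2). By (1) its filling is stable, and so has empty interior.
\end{proof}

Belonging to a common stable continuum is an equivalence relation. Its classes are the \emph{stable classes}. Each is a countable union of stable continua, because the $(c/2,\infty)$-stable continua through a given point form together a $(c,\infty)$-stable continuum.

\section{Walls}\label{sec:walls}

In this section we select the stable continua that will serve as obstacles, and we bound the number of unstable passages between them.

\subsection{Negligible sets}
We work in one of two settings.
\begin{itemize}
\item[(M)] An ergodic measure $\mu$ with positive entropy is given. \emph{Negligible} means $\mu$-null, and $Y=\operatorname{supp}\mu$.
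\item[(C)] \emph{Negligible} means meagre, and $Y=S$.
\end{itemize}
In both cases $Y$ is closed and invariant, its complement is negligible, and open sets meeting it are not negligible.

Write $B_n(x,\eps)$ for the set of $y$ with $d(f^j(x),f^j(y))<\eps$ for $0\le j\le n$. We use the following half of the Brin--Katok formula \cite{BK}, which also holds when the entropy is infinite. For $h<h_\mu(f)$ there is $\eps>0$ such that, for $\mu$-almost every $x$,
\begin{equation}\label{eq:BK}
\mu(B_n(x,\eps))\le e^{-nh}\quad\text{for all large }n.
\end{equation}

\begin{lemma}\label{lem:negligible}
Every stable class is negligible. Moreover, there are $h_0,\eps_0>0$ such that every non-negligible Borel set contains, for all large $n$, at least $e^{nh_0}$ points which lie in distinct stable classes and are $(n,\eps_0)$-separated for $f^{-1}$.
\end{lemma}

\begin{proof}
Consider first (M). A stable continuum has an iterate which is contained in $B_n(x,\eps)$ for all $n$ and all its points $x$. So it is null by \eqref{eq:BK}. Next, let $0<h_0<h<h_\mu(f)$. Pass to a subset of positive measure on which \eqref{eq:BK} holds for $f^{-1}$ from a common time on. Choose points in it one at a time, discarding the dynamical ball and the stable class of each chosen point.

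Consider now (C). Stable classes are meagre by Lemma \ref{lem:fill}. Let $K$ be a $(c,\infty)$-stable continuum of diameter at least $c/4$. There is a first $j\le N(c/4)$ with $\diam f^{-j}(K)>c$. Then $f^{-j}(K)$ contains two continua of diameter $c/4$ at distance at least $c/2$, and both are $(c,\infty)$-stable. Any nontrivial $(c,\infty)$-stable continuum has a past iterate containing such a $K$. Repeating the splitting, we see that it contains $e^{nh_0}$ points which are $(n,c/4)$-separated for $f^{-1}$, for any fixed $h_0<\log2/N(c/4)$ and all large $n$.

A non-meagre Borel set is residual in some open set, and this open set contains a continuum as above. Separation is an open condition, so we can move the points into the given set and into distinct classes.
\end{proof}

\subsection{Construction of the walls}
For a rectangle $R$, let $A^T(R)$ be the set of points $y$ with the following property: for some vertical continuum $\sigma$ of $R$, the set $f^T(\sigma\cup\{y\})$ lies in a $(c,\infty)$-stable continuum. This is a closed set. The union $A(R)=\bigcup_{T\ge0}A^T(R)$ consists of the stable classes which contain a stable vertical continuum of $R$.

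\begin{lemma}\label{lem:X}
There is an invariant Borel union $X$ of stable classes, with negligible complement, such that for every stable continuum $\sigma\subset X$:
\begin{enumerate}
\item if $\sigma$ is vertical in a polygonal rectangle $R$, then $A(R)$ is not negligible;
\item if $\sigma$ lies in a polygonal disk $G$, then $G\setminus\sigma$ has at most two components.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many polygonal rectangles, up to the parametrization of their sides. For (1), remove the orbits of those $A(R)$ which are negligible.

For (2) we use a form of Moore's triod argument. Fix $G$ and three points in a countable dense subset of $G$. Suppose that a continuum $\sigma\subset G$ leaves them in three different components, and that a continuum $\sigma'\subset G$ is disjoint from $\sigma$. Then $\sigma'$ lies in one component of $G\setminus\sigma$. So two of the points are connected to each other, through $\sigma$, in $G\setminus\sigma'$. Thus all stable continua which pairwise separate the three points lie in one class. Remove the orbits of these countably many classes.
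\end{proof}

\begin{definition}[\textbf{Wall}]
A \emph{wall} is a stable continuum contained in $X$.
\end{definition}

Iterates of walls are walls, and so is every subcontinuum of a finite union of walls.

\subsection{The Sector Lemma}
Paths are easier to handle than unstable continua, so we use the following substitute.

\begin{definition}[\textbf{Young path}]
A path $u$ is \emph{$\eta$-young} if $\diam f^{-j}(u)\le\eta$ for some $j\ge0$.
\end{definition}

Subpaths and future iterates of an $\eta$-young path are $\eta$-young. Write $\A(p,\rho)=\{z:\rho\le d(p,z)\le2\rho\}$. A path or continuum in an annulus \emph{crosses} it if it joins the two boundary circles.

\begin{lemma}[\textbf{Sector Lemma}]\label{lem:sector}
For every $0<\rho\le\delta_0/4$ there exist $N$, $\kappa$ and $\eta>0$ with the following property. Let $\A=\A(p,\rho)$, and let $\Gamma$ be a compact set such that every continuum in $\Gamma\cap\A$ is $(c,N)$-stable. Then at most $\kappa$ components of $\A\setminus\Gamma$ contain an $\eta$-young path crossing $\A$.
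\end{lemma}

\begin{proof}
Let $N=N(\rho)$. Take $\eta\le\delta_0$ so small that the first $N$ iterates of a set of diameter at most $\eta$ have diameter less than $\rho$. An $\eta$-young path crossing $\A$ has diameter between $\rho$ and $\delta_0$, so its small iterate lies more than $N$ steps in the past. By Lemma \ref{lem:cw}(2), the path is $(c/10,N)$-unstable.

Suppose that $m$ different components contain such paths. We may take them to be arcs which meet $\partial\A$ only at their ends. They cut $\A$ into $m$ sectors. If $m$ is large in terms of $\rho$, some sector $D$ has both circular sides so short that they are $(c/10,N)$-unstable. Then $\partial D$ is $(c/2,N)$-unstable, and $D$ is $(c,N)$-unstable by Lemma \ref{lem:fill}.

The set $\Gamma$ meets every path in $D$ between the two arcs. By (T1), it contains a continuum in $D$ which joins the circular sides. This continuum has diameter at least $\rho$, and it is both $(c,N)$-stable and $(c,N)$-unstable. This contradicts Lemma \ref{lem:cw}(1).
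\end{proof}

\section{Enclosed points}\label{sec:enclosed}

\begin{definition}[\textbf{Enclosed point}]
A point $x$ is \emph{$r$-enclosed} if there are an open neighbourhood $V$ of $x$, a finite union of walls $\Gamma$ and $\eta>0$, such that every $\eta$-young path of diameter at least $r$ which meets $V$ also meets $\Gamma$.
\end{definition}

This section is devoted to the following result.

\begin{proposition}\label{prop:enclosed}
For every $r>0$, some point of $Y$ is $r$-enclosed.
\end{proposition}

We first find enclosed points on the walls. These need not belong to $Y$.

\begin{lemma}\label{lem:W}
Given $r'>0$ and $N$, there exist an open ball $W$ whose closure is $(\delta_0/5,N)$-stable, a finite union of walls $\Gamma_W$, a number $\eta_W>0$, and a non-negligible Borel set $A\subset(X\cap Y)\setminus\overline W$, such that:
\begin{enumerate}
\item every $\eta_W$-young path of diameter at least $r'$ which meets $\overline W$ also meets $\Gamma_W$;
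\item every $x\in A$ belongs to a $(\delta_0/10,\infty)$-stable wall $T_x$ which meets $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p\in Y$ and $\rho>0$ with $16\rho<\min(r',\delta_1)$. Let $A_0=X\cap Y\cap B(p,\rho)$. For $x\in A_0$, let $T_x$ be the stable continuum given by Theorem \ref{thm:kato}. It contains a continuum $\sigma_x$ which crosses the annulus $\A'=\{\rho\le d(p,\cdot)\le8\rho\}$. Choose $b_x\in\sigma_x$ at distance $3\rho$ from $p$.

Suppose that $x_1,\dots,x_m\in A_0$ lie in distinct stable classes and that no $b_{x_i}$ is $r'$-enclosed. We will bound $m$. Let $\Gamma=\bigcup_i\sigma_{x_i}$. Let $\kappa$ and $\eta$ be constants for which the Sector Lemma holds with both radii $\rho$ and $4\rho$. For each $i$, take a small ball around $b_{x_i}$ which misses the other $\sigma_{x_j}$. There is an $\eta$-young path of diameter at least $r'$ which meets this ball and misses $\Gamma$.

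Follow this path from the ball until it reaches $\partial\A'$. It stays in a component of $\A'\setminus\Gamma$ from which $\sigma_{x_i}$ is accessible, and it crosses $\A(p,\rho)$ or $\A(p,4\rho)$. There are at most $2\kappa$ such components, so one of them serves at least $m/2\kappa$ indices. Apply Lemma \ref{lem:planar} to its interior and to the two components of $S\setminus\A'$. We get $m\le2\kappa m_0$.

Hence $b_x$ is $r'$-enclosed for all $x\in A_0$ outside finitely many stable classes. Cover these points $b_x$ by countably many small balls $W$, each satisfying (1), with closure $(\delta_0/5,N)$-stable and disjoint from $A_0$. For each $W$, the points of $A_0$ which lie in a $(\delta_0/10,\infty)$-stable continuum meeting $W$ form a Borel set. One of these sets is not negligible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:enclosed}]
We may assume that $r\le c$. Suppose that no point of $Y$ is $r$-enclosed.

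\medskip
\paragraph{\textbf{Step 1. Choice of constants.}}
Take $h_0,\eps_0$ from Lemma \ref{lem:negligible}, and an integer $\ell$ with $2^{1/\ell}<e^{h_0/2}$. Take $r_0>0$ such that $d(x,y)\le2r_0$ implies $d(f^{-j}(x),f^{-j}(y))\le\eps_0$ for $0\le j\le\ell$. Let $\rho=\frac1{10}\min(r,r_0,\delta_0)$, and let $N,\kappa,\eta_1$ be the constants of the Sector Lemma for $\rho$. Apply Lemma \ref{lem:W} with $r'=\delta(r/2)$ and this $N$. Finally, put $\eta=\min(\eta_1,\eta_W,r')$.

For a large $n$, take a set $E\subset A$ of at least $e^{nh_0}$ points which lie in distinct stable classes and are $(n,\eps_0)$-separated for $f^{-1}$. The walls $T_x$, for $x\in E$, are pairwise disjoint. Choose pairwise disjoint open neighbourhoods $O_x\supset T_x$ which are $(\delta_0/5,N)$-stable. Choose balls $V_x\subset O_x\setminus\overline W$ centred at $x$, with $\diam f^{-t}(V_x)<\rho/2$ for $0\le t\le n$.

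\medskip
\paragraph{\textbf{Step 2. Escaping paths.}}
Let $\Gamma_0=\Gamma_W\cup\bigcup_{x\in E}T_x$. For $x\in E$ and $0\le t\le n$, the point $f^{-t}(x)$ belongs to $Y$, so it is not $r$-enclosed. Hence there is an $\eta$-young path $u_{x,t}$ of diameter at least $r$ which meets $f^{-t}(V_x)$ and misses $f^{-t}(\Gamma_0)$.

Since $\eta\le r'=\delta(r/2)$, Lemma \ref{lem:cw}(2) gives $\diam f^t(u_{x,t})>r'$. The path $f^t(u_{x,t})$ is $\eta_W$-young and misses $\Gamma_W$, so it misses $\overline W$. Thus the compact set
\[U=\bigcup_{x\in E}\ \bigcup_{0\le t\le n}f^t(u_{x,t})\]
is disjoint from $\overline W$ and from every $T_x$.

\medskip
\paragraph{\textbf{Step 3. Building disjoint trees.}}
The continuum $T_x$ joins $x$ to $W$ inside the open set $O_x\setminus U$. So there is an arc $a_x\subset O_x\setminus U$ from $x$ to $\partial W$ which meets $\overline W$ only at its end. Order $E$ according to the position of these ends on the circle $\partial W$.

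Let $b=\lfloor e^{nh_0/2}\rfloor$, and form $b$ disjoint blocks $E_1,\dots,E_b$ of $b$ consecutive points each. Let $C_i$ be the union of the arcs $a_x$, for $x\in E_i$, with the arc of $\partial W$ spanned by their ends. The trees $C_i$ are pairwise disjoint, they miss $U$, and they are $(\delta_0,N)$-stable. For $x\in E_i$, the ball $V_x$ meets no tree other than $C_i$.

\medskip
\paragraph{\textbf{Step 4. Spreading the trees.}}
We claim that each block contains three points whose images under some $f^{-t}$, with $0\le t\le n$, are at mutual distances greater than $r_0$. Otherwise each set $f^{-t}(E_i)$ is covered by two closed balls of radius $r_0$. By the choice of $r_0$, a point of $E_i$ is then determined by the balls it visits at the multiples of $\ell$. This gives $b\le2^{n/\ell+1}$, which is false for large $n$.

Fix a finite cover of $S$ by $J$ balls of radius $\rho/2$, independent of $n$. There is a set $I$ of at least $b/((n+1)J^3)$ indices which share the time $t$ and the three balls containing the three images. Call the centres of these balls $p_1,p_2,p_3$. The closed balls $D_l=\overline B(p_l,2\rho)$ are pairwise disjoint, because $d(p_l,p_{l'})>r_0-\rho>4\rho$.

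\medskip
\paragraph{\textbf{Step 5. The contradiction.}}
Let $\Gamma=\bigcup_{i\in I}f^{-t}(C_i)$. A continuum $L\subset\Gamma\cap D_l$ has diameter at most $\delta_0$, and $f^t(L)$ lies in some $C_i$. By Lemma \ref{lem:cw}(2), $L$ is $(c/10,t)$-stable. Since $C_i$ is $(\delta_0,N)$-stable, $L$ is $(c,N)$-stable. So the Sector Lemma applies to $\Gamma$ in each annulus $\A(p_l,\rho)$.

Let $i\in I$, and let $x\in E_i$ be the chosen point with $f^{-t}(x)\in B(p_l,\rho/2)$. The path $u_{x,t}$ misses $\Gamma$. It meets $f^{-t}(V_x)\subset B(p_l,\rho)$, and it leaves $D_l$ because its diameter exceeds $4\rho$. Follow it from $f^{-t}(V_x)$ until it reaches $\partial D_l$. This subpath lies in a component $H_{i,l}$ of $D_l\setminus\Gamma$, and it contains a crossing of $\A(p_l,\rho)$. The tree $f^{-t}(C_i)$ is accessible from $H_{i,l}$ by a path in $f^{-t}(V_x)$.

For each $l$ there are at most $\kappa$ different components $H_{i,l}$. So at least $\#I/\kappa^3$ indices share all three components. Lemma \ref{lem:planar}, applied to their interiors, gives
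\[\lfloor e^{nh_0/2}\rfloor\le m_0\,\kappa^3J^3(n+1).\]
This is false for large $n$.
\end{proof}

\section{Gates}\label{sec:gates}

We now replace the walls around an enclosed point by finitely many rectangles, which we call \emph{gates}.

\begin{proposition}\label{prop:gates}
There exist a point $x_0\in Y$, an open ball $V$ and a closed ball $B$ centred at $x_0$ with $\diam B\le\delta_0$, an integer $N_0$, and rectangles $R_1,\dots,R_p\subset B$ with $p\ge1$, such that:
\begin{enumerate}
\item No set $A(R_j)$ is negligible.
\item Let $\sigma$ be a vertical continuum of $R_j$, and let $n\ge N_0$ satisfy $f^n(\sigma)\subset V$. Let $Q$ be the component of $R_j\cap f^{-n}(B)$ which contains $\sigma$. Then $Q$ is $(c/10,n)$-stable. If $Q$ misses the vertical sides of $R_j$, it contains a branch of $f^n$ from $R_j$ to some $R_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r=\delta_1/10$. By Proposition \ref{prop:enclosed}, there are an open set meeting $Y$, a finite union of walls $\Gamma$ and $\eta\le\delta_0$ as in the definition of an $r$-enclosed point. Since $\Gamma$ is negligible, we can choose $x_0\in Y\setminus\Gamma$ in this open set. Put $B=\overline B(x_0,2r)$, $N=N(\eta/8)$ and $N_0=2N$.

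\medskip
\paragraph{\textbf{Step 1. A disk made of young paths.}}
Let $G_0$ be the component of
\[B\cap f^N\bigl(\overline B(f^{-N}(x_0),\eta/4)\bigr)\]
which contains $x_0$. It is $(c/10,N)$-unstable by Lemma \ref{lem:cw}(2). By Lemma \ref{lem:fill}(1), its filling lies in the same intersection, so $G_0$ does not separate $S$. Hence there is a polygonal closed disk $G\subset B(x_0,3r)$ with $G_0\subset\inte G$ and $\diam f^{-N}(G)\le\eta$.

Every path in $G$ is $\eta$-young. Therefore the component $\Omega$ of $G\setminus\Gamma$ which contains $x_0$ lies in $B(x_0,r)$. Choose a ball $V$ centred at $x_0$ with $\overline V\subset\Omega\cap G_0$ and $f^{-N}(V)\subset B(f^{-N}(x_0),\eta/8)$.

Let $Z=G\setminus\inte B$. This compact set is nonempty. Indeed, by Theorem \ref{thm:kato} some $(c,\infty)$-unstable continuum joins $x_0$ to $\partial B$ inside $B$, and it lies in $G_0$ by the choice of $N$.

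\medskip
\paragraph{\textbf{Step 2. Locating the gates.}}
Finitely many components $G_1,\dots,G_p$ of $G\setminus\overline\Omega$ meet $Z$, and they cover it. The frontier $\sigma_j$ of $G_j$ in $G$ is connected by (T2). It is contained in $\Gamma\cap\overline\Omega$, so it is a wall which misses $Z$. By Lemma \ref{lem:X}(2), the set $G\setminus\sigma_j$ has exactly two components. One is $G_j$, and the other contains $\overline V\cup(Z\setminus G_j)$. Both meet $\partial G$, because $\sigma_j$ does not separate $S$ (Lemma \ref{lem:fill}).

Inside each of these two components choose a connected polygonal subsurface which meets $\partial G$. Take the first to contain $Z\cap G_j$ in its relative interior, and the second to contain $\overline V\cup(Z\setminus G_j)$ in its relative interior. By (T2), each of them faces $\sigma_j$ along a single chord of $G$. The region between the two chords is a polygonal rectangle $R_j$, with the chords as vertical sides and with its horizontal sides in $\partial G$.

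The rectangle $R_j$ misses $\overline V\cup Z$, so it lies in $\inte B$. The wall $\sigma_j$ separates its vertical sides, so $\sigma_j$ is a vertical continuum of $R_j$. Lemma \ref{lem:X}(1) now gives (1).

After choosing orientations, the horizontal coordinate of $R_j$ extends to a continuous function $\varphi_j:G\to[-1,1]$ which takes the values $\pm1$ outside $R_j$ and satisfies
\begin{equation}\label{eq:phi}
\varphi_j=1\ \text{ on } Z\cap G_j,\qquad \varphi_j=-1\ \text{ on } V\cup(Z\setminus G_j).
\end{equation}

\medskip
\paragraph{\textbf{Step 3. Finding the branch.}}
Let $\sigma$, $n$ and $Q$ be as in (2). Both $Q$ and $f^n(Q)$ lie in $B$, so $Q$ is $(c/10,n)$-stable. Then $\diam f^{n-N}(Q)<\eta/8$ by Lemma \ref{lem:cw}(1). As $f^n(Q)$ meets $V$, we obtain
\[f^n(Q)\subset G_0\subset\inte G.\]

Assume that $Q$ misses the vertical sides of $R_j$. The frontier in $R_j$ of each component of $R_j\setminus Q$ is connected. It is mapped by $f^n$ into $G\cap\partial B\subset Z$, and hence into one of the sets $Z\cap G_{i'}$. Let $i$ be the index obtained in this way from the component which contains the left side of $R_j$.

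Let $L$ be the component of $R_j\setminus\sigma$ which contains the left side. Define $\psi:R_j\to[-1,1]$ as follows.
\begin{itemize}
\item On $L\cap Q$, let $\psi=\varphi_i\circ f^n$.
\item On each component of $R_j\setminus Q$ contained in $L$, let $\psi$ be the constant value $\pm1$ that $\varphi_i\circ f^n$ takes on its frontier.
\item Outside $L$, let $\psi=-1$.
\end{itemize}
By \eqref{eq:phi} we have $\varphi_i\circ f^n=-1$ on $\sigma$, so $\psi$ is continuous. It equals $1$ on the left side of $R_j$ and $-1$ on the right side.

Let $K=L\cap Q\cap f^{-n}(R_i)$. It is compact, because $f^n(\sigma)$ misses $R_i$. It misses the vertical sides of $R_j$, and its image misses the horizontal sides of $R_i$, which lie in $\partial G$. If $z\in K$ is mapped into $\inte R_i\subset\inte B$, then $z$ is interior to $K$ in $R_j$. Thus $K$ is admissible. Since $\psi_K=\psi$ modulo $2$, its degree is $-1$. By Lemma \ref{lem:branches}, it contains a branch.
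\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmE}}\label{sec:proofs}

We keep the notation of Proposition \ref{prop:gates}. Let $V'$ be the ball concentric with $V$ and of half its radius.

\begin{proof}[Proof of Theorem \ref{thmA}]
We work in setting (M). Choose $h<h'<h_\mu(f)$, and $\eps$ such that \eqref{eq:BK} holds for $h'$. Choose $\tau>0$ and finitely many continuous test functions such that $\mathcal V$ contains every measure whose integrals of them are within $3\tau$ of those of $\mu$. Let $\theta\le c$ be smaller than $\eps/4$ and than the radius of $V'$, and such that the test functions vary by less than $\tau$ at distance $2\theta$.

Fix $j$. Choose $T$ with $\mu(A^T(R_j))>0$, and let $N_1=T+N(\theta)$. For $y\in A^T(R_j)$, let $\sigma_y$ be a vertical continuum as in the definition of $A^T(R_j)$. Then
\begin{equation}\label{eq:follow}
f^t(\sigma_y)\subset B(f^t(y),\theta)\quad\text{for all }t\ge N_1.
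\end{equation}
By ergodicity, there is $a>0$ such that $\mu(A^T(R_j)\cap f^{-n}(V'))\ge2a$ for infinitely many $n$. For such $n$ large enough, a subset of measure at least $a$ consists of points $y$ with the following two properties:
\begin{itemize}
\item the averages of the test functions over the first $n$ iterates of $y$ are within $\tau$ of their integrals;
\item $\mu\bigl(B_{n-2N_1}(f^{N_1}(y),\eps)\bigr)\le e^{-(n-2N_1)h'}$.
\end{itemize}
Take a maximal set $E$ of such points, any two of which are at distance at least $\eps$ at some time in $[N_1,n-N_1]$. Then $\#E\ge a\,e^{(n-2N_1)h'}$.

For $y\in E$ we have $f^n(\sigma_y)\subset V$. Let $Q_y\supset\sigma_y$ be the continuum of Proposition \ref{prop:gates}. It is $(c/10,n)$-stable, so Lemma \ref{lem:cw}(1) and \eqref{eq:follow} give
\begin{equation}\label{eq:shadow}
f^t(Q_y)\subset B(f^t(y),2\theta)\quad\text{for }N_1\le t\le n-N_1.
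\end{equation}
Hence the $Q_y$ are pairwise disjoint vertical continua of $R_j$. All of them except the leftmost and the rightmost miss the vertical sides, and so contain a branch to some gate. At least $(\#E-2)/p$ of these branches go to the same gate $R_{i(j)}$. Choose $n=n_j$ so large that this number exceeds $e^{n_jh}$. We may also require, by \eqref{eq:shadow}, that the averages of the test functions along the first $n_j$ iterates of any point of these branches are within $3\tau$ of their integrals.

The map $j\mapsto i(j)$ has a cycle $j_1,\dots,j_q$. Compose one branch from each step of the cycle, in all possible ways. By Lemma \ref{lem:branches}, we get more than $e^{nh}$ pairwise disjoint branches of $f^n$ from $R_{j_1}$ to itself, where $n=n_{j_1}+\dots+n_{j_q}$. This is a horseshoe of rate greater than $h$. Its orbits are concatenations of the segments above, so all its invariant measures belong to $\mathcal V$.

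The equality $\hhs(f)=\htop(f)$ follows from the variational principle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
The entropy is positive by Lemma \ref{lem:negligible} in setting (C). The rest follows from Theorem \ref{thmA}, Lemma \ref{lem:branches}(3) and Lemma \ref{lem:persist}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
We work in setting (C). Let $O$ be a nonempty open set, and fix $j$. The set $A(R_j)$ is not meagre, so it contains three points which have dense forward orbits and lie in distinct stable classes. These classes contain three disjoint stable vertical continua of $R_j$. Let $\sigma$ be the middle one, and let $y$ be the corresponding point.

There are arbitrarily large $n$ with $f^n(y)\in V'$, and then $f^n(\sigma)\subset V$. Let $Q_n$ be the continuum of Proposition \ref{prop:gates}. For $n$ large, it misses the other two vertical continua. Otherwise a Hausdorff limit of the $Q_n$ would be a $(c/10,\infty)$-stable continuum joining two different classes. So $Q_n$ misses the vertical sides, and it contains a branch to some gate.

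Choose a ball $B(z,3\theta)\subset O$ with $\theta\le c$. Choose $t\ge N(\theta)$ with $f^t(\sigma)\subset B(z,2\theta)$. For $n\ge t+N(\theta)$ we have $f^t(Q_n)\subset O$. Thus from every gate there is a branch to some gate which passes through $O$. Composing along a cycle and applying Lemma \ref{lem:branches}(3), we find a periodic orbit which meets $O$.
\end{proof}

\section{Continuum-wise expansive factors}\label{sec:factors}

In this section $f$ is an arbitrary homeomorphism of $S$, and we prove Theorem \ref{thmC}.

\subsection{Monotone quotients}
A continuum is \emph{cellular} if it has arbitrarily small disk neighbourhoods. We use Moore's theorem in the following form \cite[Section 25]{Da}: a proper surjection with cellular fibres, from a surface without boundary onto a metric space, is a uniform limit of homeomorphisms. The next lemma is contained in the work of Roberts and Steenrod \cite{RS}.

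\begin{lemma}\label{lem:quotient}
Let $\pi:S\to\Sigma$ be a continuous surjection with connected fibres, onto a metric space which has more than one point and is not separated by any finite set. Then the set $P$ of points with non-cellular fibre is finite, $\Sigma$ is a pinched surface, and $\pi:S\setminus\pi^{-1}(P)\to\Sigma\setminus P$ is a uniform limit of homeomorphisms.
\end{lemma}

\begin{proof}
Take finitely many non-cellular fibres. The complement of their union is connected. So they have arbitrarily small disjoint neighbourhoods which are connected compact subsurfaces, and whose union has connected complement. When these are small, none is a disk. Each then contains a simple closed curve, and these curves can be chosen so that their union does not separate $S$. They are therefore independent in $H_1(S;\Z/2\Z)$, which bounds the number of fibres.

The same argument bounds the number of boundary components of the subsurfaces. Thus $S\setminus\pi^{-1}(P)$ has finitely many ends, and it is a closed surface minus a finite set. By Moore's theorem, the same is true of $\Sigma\setminus P$. Each of its ends converges to a point of $P$.
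\end{proof}

\subsection{The factor associated to a horseshoe}

\begin{proposition}\label{prop:factor}
Suppose that $f$ has a horseshoe of period $n$ in $k\ge6$ symbols. Then $F=f^n$ has a cw-expansive monotone factor $g$ on a pinched surface, with $\htop(g)\ge\log(k-4)$.
\end{proposition}

\begin{proof}
Number the branches $K_1,\dots,K_k\subset R$ from left to right. Their images are disjoint horizontal continua, so they are ordered from bottom to top. Call an index \emph{inner} if it is extreme in neither order. There are at least $k-4$ inner indices.

For $\omega\in\{1,\dots,k\}^{\mathbb N}$ let
\[K^+_\omega=\bigcap_{j\ge0}F^{-j}(K_{\omega_j}),\qquad K^-_\omega=\bigcap_{j\ge0}F^{j+1}(K_{\omega_j}).\]
By Lemma \ref{lem:branches} and a passage to the limit, $K^+_\omega$ contains a vertical continuum and $K^-_\omega$ contains a horizontal one. Let $\nu$ be the uniform Bernoulli measure. Call a continuum \emph{null} if each of its $F$-iterates meets $K^+_\omega\cup K^-_\omega$ only for a $\nu$-null set of sequences $\omega$. Points are null, and so are connected finite unions of null continua.

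\medskip
\paragraph{\textbf{Step 1. Recognizing null continua.}}
Say that a continuum $L$ is \emph{blocked} if, for some index $a$, it meets every vertical continuum in $K_a$, or every horizontal continuum in $F(K_a)$. A blocked continuum is not null.

Fix an inner index $b$. The sets $K_3\cap F(K_b)$ and $K_1\cap F(K_b)$ are compact subsets of $\inte R$. Let $U'$ and $U''$ be small open neighbourhoods of them. We claim that a continuum $L$ is blocked in each of the following two cases:
\begin{enumerate}
\item[(i)] $L$ meets $K_a\cap F(K_{a'})$ for inner indices $a,a'$, and $L\not\subset\inte R$;
\item[(ii)] $L$ meets both $\overline{U'}$ and $\overline{U''}$.
\end{enumerate}
If $L$ is not blocked, it misses a vertical continuum in every $K_a$ and a horizontal one in every $F(K_a)$. By (T1), those belonging to extreme indices prevent $L$ from reaching $\partial R$, in both cases. In case (ii), the one in $K_2$ also prevents $L$ from going from $\overline{U'}$ to $\overline{U''}$ inside $R$. This proves the claim.

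Conversely, suppose that $L$ is not null. Then some iterate of $L$ meets $K^+_\omega$ for a set of $\omega$ of positive measure, or the same holds for $K^-_\omega$. This set contains a pair of sequences which is generic for $\nu\times\nu$. Following the two corresponding points of $L$, we find an iterate of $L$ which meets $K_3\cap F(K_b)$ and $K_1\cap F(K_b)$. Therefore:
\begin{equation}\label{eq:null}
L\text{ is not null}\iff\text{some $F$-iterate of $L$ meets both $U'$ and $U''$.}
\end{equation}

\medskip
\paragraph{\textbf{Step 2. The quotient.}}
By \eqref{eq:null}, Hausdorff limits of null continua are null. The closure of the union of all null continua through a point is such a limit. So every point $z$ lies in a largest null continuum $[z]$, and these continua form an $F$-invariant upper semicontinuous decomposition. Let $\pi:S\to\Sigma$ be the quotient map, and let $g$ be the induced homeomorphism. The space $\Sigma$ is a metrizable continuum.

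By (ii), the compact sets $\pi(\overline{U'})$ and $\pi(\overline{U''})$ are disjoint. The preimage of a nontrivial continuum of $\Sigma$ is a continuum which is not null. By \eqref{eq:null}, every nontrivial continuum of $\Sigma$ has an iterate which meets both compact sets. Hence $g$ is cw-expansive.

Let $z$ be a point whose full itinerary consists of inner indices. By (i), all the iterates of $[z]$ lie in $\inte R$. They cannot meet the frontier of a branch, so all points of $[z]$ have the itinerary of $z$. Thus the coding by inner indices factors through $\pi$, and $\htop(g)\ge\log(k-4)$.

\medskip
\paragraph{\textbf{Step 3. The quotient is a pinched surface.}}
Let $P\subset\Sigma$ be finite. For each index $a$, choose $\omega$ with $\omega_0=a$ such that $K^+_\omega\cup K^-_\omega$ misses every iterate of $\pi^{-1}(P)$. Choose a vertical continuum $\sigma_a\subset K^+_\omega$ and a horizontal one $\tau_a\subset K^-_\omega$. The union $\mathcal G$ of all the $\sigma_a$ and $\tau_a$ is connected.

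The set $K_1\cap F^{-1}(\sigma_1)$ meets every horizontal path, so it contains a vertical continuum, and it meets $\tau_1$. Hence $F(\mathcal G)$ meets $\mathcal G$, and $\bigcup_{j\in\Z}F^j(\mathcal G)$ is connected. This union misses $\pi^{-1}(P)$. It meets every continuum which is not null, since such a continuum has a blocked iterate.

Every nonempty open subset of $\Sigma$ contains a nontrivial continuum. So the image of this union is a connected subset of $\Sigma\setminus P$ which is dense in $\Sigma$. Therefore $P$ does not separate $\Sigma$, and Lemma \ref{lem:quotient} applies.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
A horseshoe of period $n$ in $k$ symbols gives, by Proposition \ref{prop:factor}, factors of $f^{nm}$ with entropy at least $\log(k^m-4)$ for all $m\ge3$. So $\hhs(f)$ is at most the supremum in the statement.

Conversely, let $\pi f^n=g\pi$, with $\pi$ monotone and $g$ cw-expansive on a pinched surface $\Sigma$. The finite set $P$ of Lemma \ref{lem:quotient} is $g$-invariant. The restriction of $g$ to $\Sigma\setminus P$ extends to a homeomorphism $\widehat g$ of the closed surface obtained by adding its ends. The map $g$ is a finite-to-one factor of $\widehat g$. So $\widehat g$ is cw-expansive and has the same entropy as $g$, which is positive.

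Let $0<h<\htop(g)$. By Theorem \ref{thmA} and Lemma \ref{lem:persist}(2), the map $g$ has a horseshoe of rate greater than $h$ in a rectangle contained in $\Sigma\setminus P$. Let $m$ be its period. Let $\phi:S\setminus\pi^{-1}(P)\to\Sigma\setminus P$ be a homeomorphism which is uniformly close to $\pi$. Then $\phi f^{nm}$ is close to $\pi f^{nm}=g^m\pi$, which is close to $g^m\phi$. Hence $\phi f^{nm}\phi^{-1}$ is uniformly close to $g^m$. By Lemma \ref{lem:persist}(1), it has as many disjoint branches as $g^m$ has in the horseshoe. Pulling them back by $\phi$, we obtain a horseshoe of $f$ of rate greater than $h/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
By \cite[Theorem A]{GT24} and \cite[Theorems A and B]{GT26}, the essential factor is a cw-expansive monotone factor of $f$ on a closed surface, and its fibres are dynamically bounded continua. Theorems \ref{thmA} and \ref{thmC} give $\htop(g)=\hhs(g)\le\hhs(f)$. Bowen's inequality \cite[Theorem 17]{Bo} bounds $\htop(f)$ by the sum of $\htop(g)$ and the supremum of the entropies of the fibres, which gives the second assertion.
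\end{proof}

\begin{thebibliography}{CGLT26}
\small

\bibitem[AAV20]{AAV} M. Achigar, A. Artigue and J. Vieitez. New cw-expansive homeomorphisms of surfaces. \emph{Ann. Fac. Sci. Toulouse Math.} 29 (2020), 221--246.

\bibitem[ACOS26]{ACOS} R. Arruda, B. Carvalho, P. Oprocha and A. Sarmiento. Continuum-wise hyperbolicity is exactly the pseudo-Anosov dynamics with spine singularities. arXiv:2606.11943.

\bibitem[BCL07]{BCL} F. B\'eguin, S. Crovisier and F. Le Roux. Construction of curious minimal uniquely ergodic homeomorphisms on manifolds: the Denjoy--Rees technique. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 40 (2007), 251--308.

\bibitem[Bow71]{Bo} R. Bowen. Entropy for group endomorphisms and homogeneous spaces. \emph{Trans. Amer. Math. Soc.} 153 (1971), 401--414.

\bibitem[BK83]{BK} M. Brin and A. Katok. On local entropy. In \emph{Geometric Dynamics}, Lecture Notes in Math. 1007, Springer, 1983, 30--38.

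\bibitem[CGLT26]{CGLT} S. Crovisier, A. Garc\'ia-Sassi, Y. Lima and F. Tal. Measures of maximal entropy for monotone factors of smooth surface diffeomorphisms. arXiv:2611.07236.

\bibitem[Dav86]{Da} R. Daverman. \emph{Decompositions of Manifolds}. Academic Press, 1986.

\bibitem[dCP03]{dCP} A. de Carvalho and M. Paternain. Monotone quotients of surface diffeomorphisms. \emph{Math. Res. Lett.} 10 (2003), 603--619.

\bibitem[GT24]{GT24} A. Garc\'ia-Sassi and F. A. Tal. Fully chaotic conservative models for some torus homeomorphisms. arXiv:2404.02341.

\bibitem[GT26]{GT26} A. Garc\'ia-Sassi and F. Tal. Essential factors for surface homeomorphisms. arXiv:2610.16743.

\bibitem[Hir90]{Hi} K. Hiraide. Expansive homeomorphisms of compact surfaces are pseudo-Anosov. \emph{Osaka J. Math.} 27 (1990), 117--162.

\bibitem[Kat93a]{Kato1} H. Kato. Continuum-wise expansive homeomorphisms. \emph{Canad. J. Math.} 45 (1993), 576--598.

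\bibitem[Kat93b]{Kato2} H. Kato. Concerning continuum-wise fully expansive homeomorphisms of continua. \emph{Topology Appl.} 53 (1993), 239--258.

\bibitem[Kat80]{Ka} A. Katok. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. \emph{Publ. Math. IH\'ES} 51 (1980), 137--173.

\bibitem[KM95]{KM} A. Katok and L. Mendoza. Dynamical systems with nonuniformly hyperbolic behavior. Supplement to A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem[KY01]{KY} J. Kennedy and J. Yorke. Topological horseshoes. \emph{Trans. Amer. Math. Soc.} 353 (2001), 2513--2530.

\bibitem[LCT22]{LCT} P. Le Calvez and F. Tal. Topological horseshoes for surface homeomorphisms. \emph{Duke Math. J.} 171 (2022), 2519--2626.

\bibitem[Lew89]{Le} J. Lewowicz. Expansive homeomorphisms of surfaces. \emph{Bol. Soc. Brasil. Mat.} 20 (1989), 113--133.

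\bibitem[LM91]{LM} J. Llibre and R. S. MacKay. Rotation vectors and entropy for homeomorphisms of the torus isotopic to the identity. \emph{Ergodic Theory Dynam. Systems} 11 (1991), 115--128.

\bibitem[Mis79]{Mi} M. Misiurewicz. Horseshoes for mappings of the interval. \emph{Bull. Acad. Polon. Sci.} 27 (1979), 167--169.

\bibitem[Nad92]{Na} S. B. Nadler. \emph{Continuum Theory: An Introduction}. Marcel Dekker, 1992.

\bibitem[PZ04]{PZ} D. Papini and F. Zanolin. Fixed points, periodic points, and coin-tossing sequences for mappings defined on two-dimensional cells. \emph{Fixed Point Theory Appl.} (2004), 113--134.

\bibitem[Ree81]{Re} M. Rees. A minimal positive entropy homeomorphism of the 2-torus. \emph{J. London Math. Soc.} 23 (1981), 537--550.

\bibitem[RS38]{RS} J. H. Roberts and N. E. Steenrod. Monotone transformations of two-dimensional manifolds. \emph{Ann. of Math.} 39 (1938), 851--862.

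\bibitem[RH04]{RH} J. Rodriguez Hertz. Continuum-wise expansive homeomorphisms on Peano continua. Preprint, 2004.

\bibitem[Why42]{Wh} G. T. Whyburn. \emph{Analytic Topology}. Amer. Math. Soc., 1942.

\bibitem[ZG04]{ZG} P. Zgliczy\'nski and M. Gidea. Covering relations for multidimensional dynamical systems. \emph{J. Differential Equations} 202 (2004), 32--58.

\end{thebibliography}

\end{document}
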